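\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Nonconvergence of projected conjugate gradient methods\\ applied to elastic contact problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subject of this article is the convergence of two conjugate gradient methods used for the bound-constrained quadratic programs of elastic contact. Polonsky and Keer (1999) described their method as convergent for arbitrary rough surfaces, and Vollebregt (2014) conjectured that his method BCCG converges whenever the matrix is nonnegative. Both statements are shown to be false. For the standard half-space matrix with square cells, the Polonsky--Keer iteration has an explicit cycle of period two on every grid of size at least $49\times49$. On larger grids there is an open set of surfaces for which it fails from every positive initial pressure, and keeps all but an arbitrarily small part of the load outside the true contact set. BCCG is shown to cycle, with or without restarts, on an open set of problems with positive $6\times6$ matrices, and on half-space problems with elongated cells.
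\end{abstract}

\section{Introduction}
Our aim is to decide whether the conjugate gradient (CG) solvers in common use for frictionless elastic contact always converge. When a rigid rough surface is pressed against an elastic half-space with a given load, the discrete contact pressure solves
\begin{equation}\label{eq:load}
\left\{\begin{array}{ll}
\text{minimize} & \frac12\,p^TKp-h^Tp,\\[3pt]
\text{subject to:} & p\ge0,\quad \sum_i p_i=1,
\end{array}\right.
\end{equation}
where $h$ contains the heights of the surface and $K$ is the matrix of influence coefficients. If the approach of the bodies is given instead of the load, the equality constraint disappears and the problem takes the form
\begin{equation}\label{eq:bound}
\left\{\begin{array}{ll}
\text{minimize} & \frac12\,x^TAx-b^Tx,\\[3pt]
\text{subject to:} & x\ge0,
\end{array}\right.
\end{equation}
with $A=K$. The matrix $K$ is symmetric positive definite and has positive entries. It is dense, but it can be applied quickly, which makes CG a natural choice.

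The classical extensions of CG to bound constraints never increase the objective. Polyak's method~\cite{Polyak} stops at the first bound it meets, Mor\'e and Toraldo~\cite{MT} use projected searches, and Dost\'al and Sch\"oberl~\cite{DS} use a short projected gradient step. All three come with convergence proofs. In contact problems many nodes change status in a single step, and practitioners have preferred a bolder strategy: take the full CG step, set the negative entries to zero, and do not test the objective.

The best known method of this type is that of Polonsky and Keer~\cite{PK} for~\eqref{eq:load}, which builds on the work of Hestenes~\cite{Hestenes}. It is a standard tool for rough contact; see, for example,~\cite{BP,Rottger}. Its authors state that it converges for arbitrary rough surfaces. We know of no earlier proof or counterexample. For~\eqref{eq:bound}, Vollebregt~\cite{V1} introduced the bound-constrained conjugate gradient method (BCCG), which continues after a truncation with the Polak--Ribi\`ere formula, and on which he based the contact solver in~\cite{V2}. He showed by an example with three unknowns that BCCG may fail for a general positive definite matrix. He conjectured that it always works when the entries of $A$ are nonnegative, as they are in contact problems.

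We disprove both statements. The counterexamples to the first use the half-space matrix itself, so that only the surface and, in one case, the initial pressure are chosen. They consist of a few isolated tall nodes and two clusters of lower ones. The tall nodes determine the step length, which is much too long for the clusters. Each step therefore overloads one cluster and unloads the other, and the rescaling to the prescribed load recreates the residual at the tall nodes. In the counterexample to the conjecture, three variables are truncated at once, and this cancels the decrease achieved by two exact CG steps.

Cycling is a familiar defect of active set methods that solve their subproblems exactly and exchange many indices at a time. Ben Gharbia and Gilbert~\cite{BG} established it for the Newton-min method. More recently, Schmelzer and Stoll~\cite{SS} observed it for block pivoting and added a safeguard, and Kosachev~\cite{Kosachev} constructed an exact cycle for an active set rule on the simplex. These results concern other algorithms and specially built matrices. The closest earlier result is the example in~\cite{V1}, which lies outside the nonnegative class.

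The algorithms and the main theorems are stated in Section~\ref{sec:main}. The Polonsky--Keer iteration is analyzed in Section~\ref{sec:pk} and BCCG in Section~\ref{sec:bccg}. Section~\ref{sec:concl} lists what remains open, and Appendix~\ref{sec:app} supplies the facts we need about the influence coefficients. None of the proofs relies on running an algorithm on a computer.

\section{Problem formulation and main results}\label{sec:main}

\subsection{Notation and the influence matrix}
The nodes form an $N\times N$ block of the lattice $\Z\times\ell\Z$, where $\ell>0$ is the aspect ratio of the cells; square cells correspond to $\ell=1$. The pressure is constant on each cell and the displacement is evaluated at the nodes. Up to a positive material constant, this gives Love's coefficients~\cite{Love}
\begin{equation}\label{eq:love}
K_{ij}=k(i-j),\qquad k(z)=\int_{Q}\frac{dy}{|z-y|},\qquad
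Q=[-\tfrac12,\tfrac12]\times[-\tfrac\ell2,\tfrac\ell2].
\end{equation}
Since $K$ depends only on differences of nodes, the grid may be translated freely.

\begin{lemma}\label{lem:kernel}
The following hold.
\begin{enumerate}
\item[(a)] $K$ is symmetric positive definite and its entries are positive.
\item[(b)] For fixed $\ell$, $k(z)=\ell|z|^{-1}(1+O(|z|^{-1}))$ as $|z|\to\infty$.
\item[(c)] For fixed $j\in\Z$, $k((j,0))=2\log\ell-2\int_{j-1/2}^{j+1/2}\log|x|\,dx+o(1)$ as $\ell\to\infty$.
\item[(d)] If $\ell=1$ and $C$ is an $8\times8$ block of nodes, then $k(0)<3.53$ and
$18.5<\sum_{j\in C}K_{ij}<28.3$ for all $i\in C$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{sec:app}. By (a), problem~\eqref{eq:load} has a unique solution $p^*$. It is the feasible vector for which $Kp^*-h$ attains its minimum at every node of $\supp p^*$, and $\supp p^*$ is the \emph{contact set}.

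We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean inner product and norm, and $v_+$ for the componentwise positive part of $v$. The unit vectors are $e_i$, the vector of ones is $\one$, and $\one_I$ is the indicator vector of a set $I$. Finally, $\mean_I v=|I|^{-1}\sum_{i\in I}v_i$.

\subsection{The Polonsky--Keer iteration}
\begin{algorithm}[Polonsky and Keer~\cite{PK}]\label{alg:pk}
Start from a feasible $p=p^0$ and from $\delta=0$. Each iteration consists of the following steps.
\begin{enumerate}
\item Set $I=\supp p$, \ $g=Kp-h-\mean_I(Kp-h)\,\one$, \ and $G=\sum_{i\in I}g_i^2$.
\item Set $t=0$ outside $I$. On $I$ set $t=g$ if $\delta=0$, and $t=g+(G/G_{\rm old})\,t_{\rm old}$ if $\delta=1$.
\item Set $r=Kt-\mean_I(Kt)\,\one$ \ and \ $\tau=\sum_{i\in I}g_it_i\big/\sum_{i\in I}r_it_i$.
\item Set $\hat p=(p-\tau t)_+$ and form the \emph{overlap set} $\mathcal O=\{i:\hat p_i=0,\ g_i<0\}$.
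\item Set $\hat p_i=-\tau g_i$ for $i\in\mathcal O$. Set $\delta=1$ if $\mathcal O=\emptyset$, and $\delta=0$ otherwise.
\item Set $p=\hat p/\sum_i\hat p_i$, \ $G_{\rm old}=G$, \ and $t_{\rm old}=t$.
\end{enumerate}
\end{algorithm}

The pressure after $j$ iterations is denoted by $p^j$. In~\cite{PK} the iteration is stopped when $\|p^{j+1}-p^j\|_1$ falls below a tolerance. The iterates do not change if $K$ and $h$ are multiplied by the same positive number, and they scale with $h$ and the load. Thus our normalizations cause no loss of generality.

The first result gives a cycle on a grid of ordinary size.

\begin{theorem}\label{thm:small}
Let $\ell=1$ and $N\ge49$. There are heights $h$ and a feasible $p^0$, given by \eqref{eq:p0} and~\eqref{eq:h0} below, for which Algorithm~\ref{alg:pk} is well defined and
\[
p^{j+2}=p^j,\qquad \|p^{j+1}-p^j\|_1>0.6\qquad\text{for all }j\ge0 .
\]
\end{theorem}

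The second shows that failure does not require a special initial pressure or an exact symmetry, and that the error can be almost as large as feasibility allows.

\begin{theorem}\label{thm:open}
Let $\ell>0$, $\eta\in(0,\frac12)$ and an integer $\nu\ge1$ be given. For every sufficiently large $N$ there are disjoint sets of nodes $S,C,D$, with $|S|=\nu$, and a nonempty open set of height vectors $h$ with the following properties. The contact set of~\eqref{eq:load} is $S$. For every feasible $p^0$ with positive entries, Algorithm~\ref{alg:pk} is well defined, and for all $j\ge3$
\[
\supp p^j=\begin{cases}S\cup C,& j\text{ odd},\\ S\cup D,& j\text{ even},\end{cases}
\qquad\qquad \sum_{i\notin S}p^j_i\ge1-\eta .
\]
In particular, $\|p^j-p^*\|_1\ge2(1-\eta)$ and $\|p^{j+1}-p^j\|_1\ge2(1-\eta)$ for $j\ge3$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:pk}.

\begin{remark}
Theorem~\ref{thm:open} applies to the usual uniform initial pressure. Because the set of surfaces is open, failure has positive probability for any random height vector with an everywhere positive density. The grids required by the proof are very large, and the theorem says nothing about how often failure occurs in practice.
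\end{remark}

\subsection{The bound-constrained conjugate gradient iteration}
For problem~\eqref{eq:bound} define the gradient and the free set by
\[
y(x)=Ax-b,\qquad F(x)=\{i:\ x_i>0\ \text{ or }\ y_i(x)<0\}.
\]
We consider BCCG with the free set updated after every step. The formulation below leaves the restart policy open, so that the result does not depend on it.

\begin{algorithm}[BCCG, after Vollebregt~\cite{V1}]\label{alg:bccg}
Start from $x^0\ge0$. For $j=0,1,\dots$ perform the following steps.
\begin{enumerate}
\item Let $F_j=F(x^j)$, and let $\Pi_j$ set the entries outside $F_j$ to zero. Set $r^j=-\Pi_j\,y(x^j)$, and stop if $r^j=0$.
\item Set $d^0=r^0$, or $d^j=r^j+\beta_j\Pi_jd^{j-1}$ if $j\ge1$. Here $\beta_j$ is either
\[
\beta_j^{\rm PR}=\ip{r^j}{r^j-r^{j-1}}\big/|r^{j-1}|^2
\]
or $\max(0,\beta_j^{\rm PR})$. If $F_j\ne F_{j-1}$, the restart $\beta_j=0$ is allowed as well.
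\item Set $\alpha_j=\ip{r^j}{d^j}/\ip{d^j}{Ad^j}$ \ and \ $x^{j+1}=(x^j+\alpha_jd^j)_+$.
\end{enumerate}
\end{algorithm}

A \emph{run} is a sequence produced by any admissible choice of the $\beta_j$. Let $J_m$ be the $m\times m$ matrix of ones. We consider the problems
\begin{equation}\label{eq:family}
A=MJ_6+B+E,\qquad b=M\one+c+f,
\end{equation}
where
\[
B=\begin{pmatrix}J_3&0\\0&J_3\end{pmatrix},\qquad
c=(1,\ 0.1,\ 0.1,\ 1,\ 0.1,\ 0.1)^T,
\]
the number $M$ is large, and $E$ and $f$ are small.

\begin{theorem}\label{thm:bccg}
There is $\varepsilon_0\in(0,1)$ with the following property. Let $M>1/\varepsilon_0$, let all entries of $E$ and $f$ be smaller than $\varepsilon_0$ in modulus, and let $A$ be symmetric positive definite. Then every run of Algorithm~\ref{alg:bccg} for~\eqref{eq:family} with $x^0=2e_1$ is infinite and satisfies
\[
x^{6j+1}=\frac{b_1}{A_{11}}\,e_1,\qquad x^{6j+4}=\frac{b_4}{A_{44}}\,e_4\qquad\text{for all }j\ge0 .
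\]
\end{theorem}

All these matrices have positive entries, and $E=\varepsilon I$ with $0<\varepsilon<\varepsilon_0$ is admissible. Hence Vollebregt's conjecture is false. It is false even for the matrices that motivated it.

\begin{corollary}\label{cor:contact}
Let $A=K$ be given by~\eqref{eq:love}. If $N$ and $\ell$ are sufficiently large, there are a vector $x^0\ge0$ and a nonempty open set of vectors $b$ for which no run of Algorithm~\ref{alg:bccg} from $x^0$ terminates or converges.
\end{corollary}

These two results are proved in Section~\ref{sec:bccg}.

\begin{remark}
Along the runs in Theorem~\ref{thm:bccg}, variables become free only at points that minimize the objective over the previous free set. The iterates are therefore the same if variables are released less often, provided that they are released once the current subproblem has been solved.
\end{remark}

\section{Analysis of the Polonsky--Keer iteration}\label{sec:pk}
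If $\delta=0$, the entries of $t$ in Algorithm~\ref{alg:pk} sum to zero. In that case
\begin{equation}\label{eq:cauchy}
\tau=|t|^2\big/\,t^TKt .
\end{equation}

\subsection{An explicit cycle}
We choose the two pressures first and then solve for the surface.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Place the grid so that it contains the node $s=(0,0)$ and the blocks
\[
C=\{-24,\dots,-17\}\times\{0,\dots,7\},\qquad D=\{17,\dots,24\}\times\{0,\dots,7\}.
\]
Let $i\mapsto i'$ be the reflection in the vertical axis. It fixes $s$ and exchanges $C$ and $D$. For $i\in C$ set
\[
w_i=\sum_{j\in C}\big(K_{ij}-K_{i'j}\big)-12,\qquad \sigma=\sum_{i\in C}w_i .
\]
The cells of $C$ have total area $64$ and lie at distance at least $33.5$ from $i'$, so $0<\sum_{j\in C}K_{i'j}<2$. Lemma~\ref{lem:kernel}(d) then gives
\begin{equation}\label{eq:wrange}
4.5<w_i<16.3 .
\end{equation}
Summing the inequalities $(16.3-w_i)(w_i-4.5)>0$ over the $64$ nodes, we obtain
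\[
|w|^2<20.8\,\sigma-64\cdot73.35\le\frac{20.8^2}{4\cdot64\cdot73.35}\,\sigma^2<0.024\,\sigma^2 .
\]
Let $v$ equal $w$ on $C$, $-\sigma$ at $s$, and $0$ elsewhere. Its entries sum to zero. The terms of $v^TKv$ that couple $s$ to $C$ are negative, and the block of $K$ on $C$ has norm at most $28.3$. Therefore
\begin{equation}\label{eq:ray}
0<\rho:=\frac{v^TKv}{|v|^2}\le\frac{3.53\,\sigma^2+28.3\,|w|^2}{\sigma^2}<4.5 .
\end{equation}
Now define the initial pressure
\begin{equation}\label{eq:p0}
p^0=\mu\Big(\one_C+\frac{\sigma}{12-\rho}\,e_s\Big),\qquad \mu=\Big(64+\frac{\sigma}{12-\rho}\Big)^{-1},
\end{equation}
and the heights
\begin{equation}\label{eq:h0}
h_s=(Kp^0)_s+\mu\sigma,\qquad h_i=h_{i'}=(Kp^0)_{i'}+12\mu\quad(i\in C),
\end{equation}
with arbitrary negative heights at all other nodes.

Since $K_{is}=K_{i's}$, the vector $Kp^0-h$ equals $\mu v$ on $I=C\cup\{s\}$. It equals $-12\mu$ on $D$ and is positive elsewhere. Its mean over $I$ is zero, so it is the vector $g$ of step~1. Thus $t=\mu v$, and $\tau=1/\rho$ by~\eqref{eq:cauchy}. On $C$ we have $p^0_i-\tau t_i=\mu(1-w_i/\rho)<0$ by \eqref{eq:wrange} and~\eqref{eq:ray}, and also $g_i>0$. Hence $\mathcal O=D$, $\delta$ remains $0$, and after step~5
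\[
\hat p_i=\frac{12\mu}{\rho}\quad(i\in D),\qquad
\hat p_s=\frac{\mu\sigma}{12-\rho}+\frac{\mu\sigma}{\rho}=\frac{12}{\rho}\,p^0_s ,
\]
while $\hat p=0$ elsewhere. So $p^1$ is the mirror image of $p^0$. The heights on $C\cup D\cup\{s\}$ are symmetric, and the same calculation gives $p^2=p^0$ with $\delta=0$. Finally,
$\|p^1-p^0\|_1=128\mu>2/(1+16.3/7.5)>0.6$.
\end{proof}

\subsection{Failure on an open set of surfaces}
For the rest of this section we divide $K$ by $k(0)$, so that $K_{ii}=1$. We fix $\ell$, $\eta$ and $\nu$, and set
\[
\lambda=16/\eta>32,\qquad \lambda_C=\lambda+4,\qquad \lambda_D=\lambda .
\]
The sets $C$ and $D$ will be rings of $n$ widely spaced nodes. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$, unless another limit is indicated, and they are uniform in all nodes, heights and pressures under consideration.

\begin{lemma}\label{lem:rings}
For large $n$ there are disjoint sets $S,C,D$ of lattice points, with $|S|=\nu$ and $|C|=|D|=n$, such that
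\begin{enumerate}
\item[(a)] $\sum_{j\in X}K_{ij}=\lambda_X+o(1)$ for $i\in X$ and $X\in\{C,D\}$;
\item[(b)] $K_{ij}=o(1/n)$ if $i,j\in S\cup C\cup D$ are distinct and are neither both in $C$ nor both in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\ell/k(0)$ and $R_X=\gamma\,n\log n/(\pi(\lambda_X-1))$. Take $n$ equally spaced points on the circle of radius $R_X$ about the origin, and let $X$ consist of a nearest lattice point to each of them. The spacing is of order $\log n$, while rounding moves each point by $O(1)$. By Lemma~\ref{lem:kernel}(b),
\[
\sum_{j\in X\setminus\{i\}}K_{ij}=(1+o(1))\sum_{m=1}^{n-1}\frac{\gamma}{2R_X\sin(\pi m/n)}
=(1+o(1))\,\frac{\gamma\,n\log n}{\pi R_X},
\]
where we used $1/\sin x=1/x+O(1)$ on $(0,\pi/2]$. This proves (a). Let $S$ consist of nearest lattice points to $(mR_C/(2\nu),0)$, $m=0,\dots,\nu-1$. Since $R_C<R_D$, all the distances in (b) are at least a constant multiple of $n\log n$, and (b) follows.
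\end{proof}

Let $W=S\cup C\cup D$. Take any grid that contains $W$ and for which the set $U$ of remaining nodes is not empty. We consider the open set of heights defined by
\begin{equation}\label{eq:heights}
|h_i-2/\nu|<n^{-2}\ \text{ on }S,\qquad |h_i|<n^{-2}\ \text{ on }C\cup D,\qquad |h_i+L|<1\ \text{ on }U,
\end{equation}
where $L\ge2$ will be chosen in terms of $n$ and $N$.

Call a vector $v$ \emph{moderate} if $v_i=O(1)$ on $S$ and $v_i=O(1/n)$ on $C\cup D$. We write $v\simeq(a,c,d)$ if
\[
\nu v_i=a+o(1)\ \text{ on }S,\qquad nv_i=c+o(1)\ \text{ on }C,\qquad nv_i=d+o(1)\ \text{ on }D .
\]
Thus $a,c,d$ are the limiting sums of $v$ over the three sets, and $h\simeq(2,0,0)$.

\begin{lemma}\label{lem:calc}
Let $v$ be moderate and supported in $W$. Then $Kv$ is moderate, and for $X\in\{C,D\}$
\begin{equation}\label{eq:Kv}
(Kv)_i=v_i+o(1)\ \text{ on }S,\qquad n(Kv)_i=\sum_{j\in X}K_{ij}\,nv_j+o(1)\ \text{ on }X .
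\end{equation}
In particular, $v\simeq(a,c,d)$ implies $Kv\simeq(a,\lambda_Cc,\lambda_Dd)$.

Suppose that in an iteration of Algorithm~\ref{alg:pk} the set $I$ is $S\cup C$, $S\cup D$ or $W$, and that $p$ and $t$ are moderate. Then $g$ is moderate, $g>0$ on $U$ for large $n$, and
\begin{equation}\label{eq:tau}
G=\sum_{i\in S}g_i^2+o(1),\qquad
\tau=\frac{\sum_{i\in S}g_it_i+o(1)}{\sum_{i\in S}t_i^2+o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|v\|_1=O(1)$, so the first part follows from Lemma~\ref{lem:rings}. A moderate vector has mean $O(1/n)$ over $I$. Hence $g$ and $r$ are moderate, and $r_i=t_i+o(1)$ on $S$. On $U$ we have $Kp-h\ge L-1\ge1$, so $g>0$ there. In each of the sums defining $G$ and $\tau$, the nodes of $C\cup D$ contribute $O(n\cdot n^{-2})$. This gives~\eqref{eq:tau}.
\end{proof}

For $X\in\{C,D\}$ let $\mathcal P_X$ be the set of feasible $p$ with $\supp p=S\cup X$ such that
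\[
m:=\sum_{i\in X}p_i\ge1-\eta,\qquad |np_i-m|\le\frac1{4\lambda_C}\ \text{ on }X .
\]
The next lemma shows that these two sets form a trap.

\begin{lemma}\label{lem:trap}
Let $n$ be large and $\{X,Y\}=\{C,D\}$. If an iteration starts with $p\in\mathcal P_X$ and $\delta=0$, then it is well defined and ends with $p\in\mathcal P_Y$ and $\delta=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Kv}, the entries of $Kp-h$ are
\[
p_i-\frac2\nu+o(1)\ \text{ on }S,\qquad
\frac{\lambda_Xm+\theta_i+o(1)}{n}\ \text{ on }X,\qquad
\frac{o(1)}{n}\ \text{ on }Y,
\]
with $|\theta_i|\le\frac14$. Their sum over $S$ is $-1-m+o(1)$. Since $K$ is symmetric, Lemma~\ref{lem:rings} shows that their sum over $X$ is $\lambda_Xm+o(1)$. Thus $n\mean_I(Kp-h)=a+o(1)$, where
\[
a=(\lambda_X-1)m-1\ge\frac{\lambda-3}{2}>0 .
\]
It follows that
\[
g_i=p_i-\frac2\nu+o(1)\ \text{ on }S,\qquad ng_i=1+m+\theta_i+o(1)\ \text{ on }X,\qquad ng_i=-a+o(1)\ \text{ on }Y .
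\]
By the Cauchy--Schwarz inequality, $\sum_{i\in S}g_i^2\ge1/\nu-o(1)$. As $t=g$ on $I$, formula~\eqref{eq:tau} gives $\tau=1+o(1)$.

On $S$ we obtain $p_i-\tau t_i=2/\nu+o(1)$. On $X$ we have $g_i>0$ and
\[
n(p_i-\tau t_i)\le\big(m+\tfrac14\big)-\big(1+m-\tfrac14\big)+o(1)<0 .
\]
Therefore $\mathcal O=Y$ and $\delta=0$. After step~5, $\hat p$ vanishes on $X\cup U$, and $n\hat p_i=a+o(1)$ on $Y$. The new pressure has support $S\cup Y$, and on $Y$ it satisfies $np_i=a/(a+2)+o(1)$. Since
\[
\frac{a}{a+2}\ge1-\frac4{\lambda+1}>1-\frac\eta4,
\]
it belongs to $\mathcal P_Y$ for large $n$.
\end{proof}

We now show that every positive initial pressure leads into the trap.

\begin{lemma}\label{lem:entry}
Let $n$ be large, and let $L$ be sufficiently large in terms of $n$ and $N$. For every feasible $p^0$ with positive entries, the first three iterations are well defined and end with $p^3\in\mathcal P_C$ and $\delta=0$.
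\end{lemma}

\begin{proof}
\emph{Iteration 1.} Here we fix $n$ and $N$ and let $L\to\infty$. The bounds are uniform in $p^0$ and in the heights~\eqref{eq:heights}. With $\vartheta=|W|/N^2\in(0,1)$ we have
\[
t=g=L\big(\vartheta\one_U-(1-\vartheta)\one_W\big)+O(1).
\]
By~\eqref{eq:cauchy}, $\tau$ lies between the reciprocals of the extreme eigenvalues of $K$. For large $L$ all entries on $U$ are therefore truncated, $\mathcal O=\emptyset$, and $\delta=1$. The new pressure has support $W$ and satisfies $p^1=\one_W/|W|+O(1/L)$. Moreover, $G_{\rm old}$ is of exact order $L^2$ and $t_{\rm old}=O(L)$.

In the second iteration $G$ is bounded independently of $L$, so $(G/G_{\rm old})t_{\rm old}=O(1/L)$. We choose $L$ so large that all entries of this vector and of $p^1-\one_W/|W|$ are smaller than $n^{-2}$ in modulus. From now on we return to the limit $n\to\infty$ and use Lemma~\ref{lem:calc}.

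\emph{Iteration 2.} We have $I=W$ and $p^1\simeq(0,\frac12,\frac12)$. Hence
\[
Kp^1-h\simeq\Big(-2,\ \frac\lambda2+2,\ \frac\lambda2\Big),\qquad
n\mean_I(Kp^1-h)=\frac\lambda2+o(1),
\]
and both $g$ and $t$ are $\simeq(-2,2,0)$. By~\eqref{eq:tau}, $G=4/\nu+o(1)$ and $\tau=1+o(1)$. Thus
$p^1-\tau t\simeq(2,-\frac32,\frac12)$. The entries on $C$ are truncated, and $g>0$ there, so $\mathcal O=\emptyset$ and $\delta=1$. The new pressure has support $S\cup D$, and $p^2\simeq(\frac45,0,\frac15)$.

\emph{Iteration 3.} Now $I=S\cup D$ and $Kp^2-h\simeq(-\frac65,0,\frac\lambda5)$. Therefore
\[
g\simeq\Big(-\frac65,\ -\frac{\lambda-6}{5},\ \frac65\Big),\qquad
\frac{G}{G_{\rm old}}=\frac9{25}+o(1),\qquad
t\simeq\Big(-\frac{48}{25},\ 0,\ \frac65\Big).
\]
Formula~\eqref{eq:tau} gives $\tau=\frac58+o(1)$, so $p^2-\tau t\simeq(2,0,-\frac{11}{20})$. The entries on $D$ are truncated, and $g>0$ there. Hence $\mathcal O=C$, $\delta=0$, and $\hat p\simeq(2,\frac{\lambda-6}{8},0)$ after step~5. The new pressure has support $S\cup C$, and
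\[
p^3\simeq\Big(\frac{16}{\lambda+10},\ 1-\frac{16}{\lambda+10},\ 0\Big).
\]
Since $16/(\lambda+10)<\eta$, we have $p^3\in\mathcal P_C$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Fix a large $n$, then any sufficiently large $N$, and then $L$ as in Lemma~\ref{lem:entry}. The assertions on $\supp p^j$ and on $\sum_{i\notin S}p_i^j$ follow from Lemmas~\ref{lem:entry} and~\ref{lem:trap} by induction.

It remains to identify $p^*$. The block of $K$ on $S$ is $I+o(1)$. So there is a vector $p$ supported in $S$, with sum $1$, for which $Kp-h$ is constant on $S$. Its entries on $S$ are $1/\nu+o(1)>0$, and the constant is $-1/\nu+o(1)$. Outside $S$ we have $Kp-h\ge-n^{-2}$, which is larger than this constant. Hence $p=p^*$ and the contact set is $S$. The two bounds in the $\ell^1$ norm follow from the supports and the unit load.
\end{proof}

\section{Analysis of the bound-constrained conjugate gradient iteration}\label{sec:bccg}
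The term $MJ_6$ in~\eqref{eq:family} acts as the usual quadratic penalty for the constraint $\sum_ix_i=1$. The first step after a release is consequently very short, and the second is a long step nearly parallel to this hyperplane.

In this section $o(1)$ refers to $\varepsilon_0\to0$, uniformly over the problems in Theorem~\ref{thm:bccg} and over all runs. Let
\[
z^1=\frac{b_1}{A_{11}}\,e_1,\qquad z^4=\frac{b_4}{A_{44}}\,e_4 .
\]
These are the minimizers of the objective on the first and fourth coordinate axes. We have $b_1/A_{11}=1+o(1)$ and
$y_i(z^1)=(A_{i1}-A_{11})\,b_1/A_{11}+b_1-b_i$. Hence
\begin{equation}\label{eq:yz}
y(z^1)=(0,\ 0.9,\ 0.9,\ -1,\ -0.1,\ -0.1)^T+o(1),\qquad y_1(z^1)=0,
\end{equation}
and $F(z^1)=F:=\{1,4,5,6\}$. The class of problems is invariant under the exchange of the blocks $\{1,2,3\}$ and $\{4,5,6\}$. Every statement about $z^1$ thus has a counterpart for $z^4$.

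When the iteration reaches $z^1$ along the first axis, the previous direction is a multiple of $e_1$. All that is remembered of the past is then one number $\kappa$, which the following lemma controls.

\begin{lemma}\label{lem:half}
Let $\varepsilon_0$ be sufficiently small. Suppose that $x^j=z^1$ and $d^j=r^j+\kappa e_1$ with $\kappa\in[-0.01,1.2]$. Then the run continues, $x^{j+3}=z^4$, and $d^{j+3}=r^{j+3}+\kappa'e_4$ with $\kappa'\in[-0.01,1.2]$.
\end{lemma}

\begin{proof}
Renumber so that $j=0$, and put
\[
r=e_4+0.1(e_5+e_6),\qquad |r|^2=1.02,\qquad u=1.2+\kappa\in[1.19,\,2.4].
\]
By~\eqref{eq:yz}, $r^0=r+o(1)$ and $\ip{\one}{d^0}=u+o(1)$. Also $\ip{r^0}{d^0}=|r^0|^2$ exactly, because $r^0_1=0$.

\emph{First step.} We have $\alpha_0=(1.02+o(1))/(Mu^2)$. So $x^1=e_1+o(1)$, its entries in $F$ are positive, and nothing is truncated. Furthermore,
\[
y(x^1)=y(z^1)+\alpha_0Ad^0=y(z^1)+\frac{1.02}{u}\,\one+o(1).
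\]
The second and third entries remain positive, so $F_1=F$. Thus $r^1=w+o(1)$, where
\[
w=r-\frac{1.02}{u}\,\one_F,\qquad \Gamma:=|w|^2=\frac{1.02\,(u^2-2.4u+4.08)}{u^2}>0 .
\]

\emph{Second step.} We find $\beta_1^{\rm PR}=\beta+o(1)$ with $\beta=(4.08-1.2u)/u^2>0$. The free set has not changed, so $\beta_1=\beta_1^{\rm PR}$ in every run. Hence $d^1=d+o(1)$ with $d=w+\beta(r+\kappa e_1)$. The entries of $d$ sum to zero and are given by $d_2=d_3=0$ and
\begin{align*}
u^2d_1&=-1.2u^2+4.5u-4.896,\\
u^2d_4&=u^2-2.22u+4.08,\\
u^2d_5=u^2d_6&=0.1u^2-1.14u+0.408 .
\end{align*}
We claim that on $[1.19,2.4]$
\begin{equation}\label{eq:signs}
d_1<0<d_4,\qquad d_5<0,\qquad \Gamma>2|d_1| .
\end{equation}
The first two quadratics have negative discriminants. The third is convex and negative at both endpoints. Finally,
\[
u^2(\Gamma+2d_1)=-1.38u^2+6.552u-5.6304
\]
is concave and exceeds $0.2$ at both endpoints. This proves~\eqref{eq:signs}, and by compactness the inequalities hold with a uniform margin.

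Since $r^1-r^0=-\alpha_0\Pi_0Ad^0$ and $\alpha_0=|r^0|^2/\ip{d^0}{Ad^0}$, we have the exact identities
\[
\ip{r^1}{d^0}=0,\qquad \beta_1^{\rm PR}=-\frac{\ip{r^1}{Ad^0}}{\ip{d^0}{Ad^0}},\qquad \ip{d^1}{Ad^0}=0 .
\]
The last one says that $M\ip{\one}{d^1}\ip{\one}{d^0}=-\ip{d^1}{(B+E)d^0}$, so $\ip{\one}{d^1}=O(1/M)$. Consequently
\[
\ip{d^1}{Ad^1}=\ip{d}{Bd}+o(1)=2d_1^2+o(1),\qquad \ip{r^1}{d^1}=|r^1|^2=\Gamma+o(1),
\]
and
\[
x^1+\alpha_1d^1=e_1+\frac{\Gamma}{2d_1^2}\,d+o(1).
\]
By~\eqref{eq:signs}, entries $1$, $5$ and $6$ of the limiting vector are negative, with a uniform margin. Its entries sum to $1$, so entry $4$ exceeds $1$ by a uniform margin. Therefore $x^2=\xi e_4$, where $\xi$ is bounded and $\xi-1$ is bounded below by a positive constant.

\emph{Third step.} We have $y(x^2)=M(\xi-1)\one+O(1)>0$. So $F_2=\{4\}$, the residual $r^2$ is a multiple of $e_4$, and $|r^2|$ is of exact order $M$. It follows that
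$\beta_2^{\rm PR}=|r^2|^2(1/\Gamma+o(1))>0$. Hence
\[
d^2=|r^2|^2\,(\theta+o(1))\,e_4,
\]
where $\theta=d_4/\Gamma>0$ if $\beta_2=\beta_2^{\rm PR}$, and $\theta=0$ if $\beta_2=0$. In both cases $d^2\neq0$, since in the second case $d^2=r^2$. The exact line search along the fourth axis gives $x^3=z^4$.

\emph{The new direction.} By the counterpart of~\eqref{eq:yz}, $r^3_4=0$ and $|r^3|^2=1.02+o(1)$. Thus $\beta_3$ is either $0$ or $|r^3|^2/|r^2|^2$. So $d^3=r^3+\kappa'e_4$, where up to $o(1)$ the number $\kappa'$ is either $0$ or
\[
\frac{1.02\,d_4}{\Gamma}=1+\frac{0.18}{u+4.08/u-2.4}.
\]
Since $u+4.08/u>4$, this value lies in $(1,1.12)$. Hence $\kappa'\in[-0.01,1.2]$.
\end{proof}

For example, if $\kappa=0$, the limiting point before truncation is
$(-\frac1{10},0,0,\frac{77}{30},-\frac{11}{15},-\frac{11}{15})^T$.

\begin{proof}[Proof of Theorem~\ref{thm:bccg}]
We have $y(2e_1)=M\one+O(1)>0$, so $F_0=\{1\}$ and $x^1=z^1$. The direction $d^0=r^0$ is a multiple of $e_1$ whose length is of exact order $M$. The coefficient $\beta_1$ is $0$ or $|r^1|^2/|r^0|^2$. Therefore $d^1=r^1+\kappa e_1$ with $\kappa=O(1/M)$. The theorem follows by applying Lemma~\ref{lem:half} and its counterpart alternately.
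\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contact}]
Let $R>4$ be an integer. Consider the six nodes of one grid row with abscissae $0,1,2,R,R+1,R+2$. If $\ell$ is large in terms of $R$, Lemma~\ref{lem:kernel}(c) gives
\[
K_{ij}=2\log\ell+O(1)\ \text{ within a triple},\qquad
K_{ij}=2\log\ell-2\log R+O(1)\ \text{ between the triples},
\]
with absolute constants. On these nodes, therefore,
\[
\frac{K}{2\log R}=MJ_6+B+E,\qquad M=\frac{\log\ell}{\log R}-1,\qquad E_{ij}=O\Big(\frac1{\log R}\Big).
\]
Fix $R$ so that $|E_{ij}|<\varepsilon_0$, and take $N\ge R+3$ and $\ell$ so large that $M>1/\varepsilon_0$. Let $b/(2\log R)$ be as in Theorem~\ref{thm:bccg} on the six nodes, and let $b$ be negative at all other nodes. These conditions define a nonempty open set.

Start from $x^0=2e_1$, where $e_1$ refers to the first of the six nodes. At the other nodes $y(x)>0$ for every $x\ge0$, so these variables never become free. Scaling $A$ and $b$ by a common positive factor does not change the iterates. Theorem~\ref{thm:bccg} therefore applies.
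\end{proof}

\section{Conclusions}\label{sec:concl}
The Polonsky--Keer iteration does not converge for all surfaces, and BCCG does not converge for all nonnegative matrices. In both cases the failure persists under perturbations of the data and occurs for the half-space influence matrix. A convergence guarantee for either method thus needs further hypotheses or a safeguard, such as the control of the objective used in~\cite{Polyak,MT,DS}.

Several narrower questions are not settled here. Our results on the Polonsky--Keer iteration concern a prescribed load, and they do not cover the displacement-controlled variant in~\cite{BP}. For BCCG we use a nonzero initial vector, we enforce the bounds after every step, and Corollary~\ref{cor:contact} requires very elongated cells. We do not know whether BCCG can fail for a nonnegative matrix when started from zero, or for the half-space matrix with square cells.

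\appendix
\section{Technical facts about the influence coefficients}\label{sec:app}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
For $s,a>0$ let $\phi_{s,a}(t)=\int_{-a/2}^{a/2}e^{-s^2(t-y)^2}dy$. This function is even, and it decreases for $t\ge0$. Since $|x|^{-1}=\frac2{\sqrt\pi}\int_0^\infty e^{-s^2|x|^2}ds$, we have
\begin{equation}\label{eq:gauss}
\int_{[-a/2,a/2]\times[-a'/2,a'/2]}\frac{dy}{|z-y|}
=\frac2{\sqrt\pi}\int_0^\infty\phi_{s,a}(z_1)\,\phi_{s,a'}(z_2)\,ds .
\end{equation}

(a) Symmetry and positivity of the entries are clear. Let $\psi(t)=t^{-1}e^{-t^2/(4s^2)}$. For $0<\omega<2\pi$, the Poisson summation formula gives
\[
\sum_{j\in\Z}\phi_{s,1}(j)\,e^{-\mathrm{i}j\omega}
=\frac{2\sqrt\pi}{s}\,\sin\frac\omega2\,\sum_{m\ge0}(-1)^m\big[\psi(\omega+2\pi m)+\psi(2\pi-\omega+2\pi m)\big].
\]
The series alternates and its terms decrease strictly in modulus, so this symbol is positive. The same holds for the sequence $\phi_{s,\ell}(\ell j)=\ell\,\phi_{s\ell,1}(j)$. For each $s$, the integrand in~\eqref{eq:gauss} with $a=1$ and $a'=\ell$ thus has an almost everywhere positive symbol on the lattice. It defines a positive definite matrix on every finite set of nodes, and integration in $s$ proves (a).

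(b) This follows from $|z-y|=|z|+O(1)$ for $y\in Q$.

(c) We have
\[
\int_{-\ell/2}^{\ell/2}\frac{dy}{\sqrt{x^2+y^2}}=2\arsinh\frac{\ell}{2|x|}=2\log\frac{\ell}{|x|}+O\Big(\frac{x^2}{\ell^2}\Big),
\]
and it remains to integrate in $x$.

(d) The integral of $|y|^{-1}$ over $[0,a]\times[0,a']$ is
$\Phi(a,a')=a\arsinh(a'/a)+a'\arsinh(a/a')$.
In particular, $k(0)=4\arsinh1=3.5254\ldots$. The sum $\sum_{j\in C}K_{ij}$ is the integral of $|i-y|^{-1}$ over a square of side $8$. By~\eqref{eq:gauss} and the monotonicity of $\phi_{s,8}$, it is at most the value at the center of the square and at least the value at a corner node. These values are
\[
8\,k(0)=28.20\ldots\qquad\text{and}\qquad
\Phi(7.5,7.5)+2\Phi(7.5,0.5)+\Phi(0.5,0.5)=18.503\ldots\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} A.~Bemporad and M.~Paggi, \emph{Optimization algorithms for the solution of the frictionless normal contact between rough surfaces}, Int. J. Solids Struct., 69--70 (2015), pp.~94--105.

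\bibitem{BG} I.~Ben Gharbia and J.~C. Gilbert, \emph{Nonconvergence of the plain Newton-min algorithm for linear complementarity problems with a P-matrix}, Math. Program., 134 (2012), pp.~349--364.

\bibitem{DS} Z.~Dost\'al and J.~Sch\"oberl, \emph{Minimizing quadratic functions subject to bound constraints with the rate of convergence and finite termination}, Comput. Optim. Appl., 30 (2005), pp.~23--43.

\bibitem{Hestenes} M.~R. Hestenes, \emph{Conjugate Direction Methods in Optimization}, Springer, New York, 1980.

\bibitem{Kosachev} A.~Kosachev, \emph{Minimum-coordinate elimination on a simplex: polynomial first-step safety and coNP-complete correctness}, arXiv:2610.33908, 2026.

\bibitem{Love} A.~E.~H. Love, \emph{The stress produced in a semi-infinite solid by pressure on part of the boundary}, Philos. Trans. Roy. Soc. London Ser. A, 228 (1929), pp.~377--420.

\bibitem{MT} J.~J. Mor\'e and G.~Toraldo, \emph{On the solution of large quadratic programming problems with bound constraints}, SIAM J. Optim., 1 (1991), pp.~93--113.

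\bibitem{PK} I.~A. Polonsky and L.~M. Keer, \emph{A numerical method for solving rough contact problems based on the multi-level multi-summation and conjugate gradient techniques}, Wear, 231 (1999), pp.~206--219.

\bibitem{Polyak} B.~T. Polyak, \emph{The conjugate gradient method in extremal problems}, USSR Comput. Math. Math. Phys., 9 (1969), pp.~94--112.

\bibitem{Rottger} M.~C. R\"ottger et al., \emph{contact.engineering -- Create, analyze and publish digital surface twins from topography measurements across many scales}, arXiv:2203.13606, 2022.

\bibitem{SS} T.~Schmelzer and M.~Stoll, \emph{Non-negative conjugate gradients}, arXiv:2607.22121, 2026.

\bibitem{V1} E.~A.~H. Vollebregt, \emph{The bound-constrained conjugate gradient method for non-negative matrices}, J. Optim. Theory Appl., 162 (2014), pp.~931--953.

\bibitem{V2} E.~A.~H. Vollebregt, \emph{A new solver for the elastic normal contact problem using conjugate gradients, deflation, and an FFT-based preconditioner}, J. Comput. Phys., 257 (2014), pp.~333--351.
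\end{thebibliography}

\end{document}
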